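# Integrable diffusion–reaction processes with arbitrary rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles of $n$ species hop with exclusion on an infinite one-dimensional lattice, at rate $p$ to the right and $q$ to the left. Adjacent particles react without changing their number. For $n=2$, $q=0$ and equal rates, Alimohammadi and Ahmadi found 28 models whose S-matrix obeys the Yang–Baxter equation. We remove all restrictions on the reaction rates and on $p,q$, and find every integrable two-species model. There are twelve families for $q=0$ and eight for $q>0$.

We then allow any number of species, and classify the integrable reactions that obey detailed balance, for totally asymmetric and for symmetric hopping. In the first case the reactions on neighbouring bonds must commute, and the $N$-particle conditional probabilities are determinants. In the second case the integrable reactions are exactly those given by involutive set-theoretic solutions of the Yang–Baxter equation.

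## 1 Introduction

Exact results for stochastic systems far from equilibrium come largely from one-dimensional lattice models whose generators are integrable spin chains [1]. The basic example is the asymmetric simple exclusion process (ASEP). Its master equation can be solved by treating exclusion as a boundary condition [2].

Alimohammadi and Ahmadi [3] applied this method to two reacting species that hop to the right. They required all non-zero rates to be equal, tested the resulting 4096 models by computer, and found 28 inequivalent solutions of the quantum Yang–Baxter equation (QYBE). Roshani and Khorrami [4] reduced the QYBE for these processes to a cubic matrix equation and gave special solutions. Hopping in both directions was considered in [5].

Crampé, Frappat, Ragoucy and Vanicat solved the cubic equation by computer algebra for complex $4\times4$ matrices [6], and treated the related three-state Hamiltonians [7]. They work up to transformations that do not preserve positivity, so their lists do not say which stochastic processes occur. Povolotsky et al. [8] classified two-state Markov generators of Hecke type under an ansatz that forbids some reactions, and left the general case open.

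For an arbitrary number of species, families of examples are known [4, 6]. Dabrowski, Poulain d'Andecy and Ragoucy [9] recently built symmetric exclusion processes from involutive set-theoretic solutions of the QYBE [10]. Lechner, Pennig and Wood [11] classified unitary involutive solutions up to equivalence of representations, which again forgets positivity.

In this paper we consider all $n$-species processes with the following properties:

1. A particle hops to an empty neighbouring site at rate $p$ to the right and $q$ to the left. We take $p\ge q\ge0$ and $p+q=1$.
2. Adjacent particles react as $a_1a_2\to a_1'a_2'$, with arbitrary non-negative rates.

We prove two results.

**Theorem 1.** *Let $n=2$. Up to $A\leftrightarrow B$, the integrable models with $q=0$ are the families 1–12 of section 3.2. Those with $q>0$ are pure diffusion and the families I–VIII of section 3.3.*

The reactions obey *detailed balance* if there is a strictly positive probability vector $\nu$ on the species such that
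$$\nu_{a_1}\nu_{a_2}\,{\rm rate}(a_1a_2\to a_1'a_2')=\nu_{a_1'}\nu_{a_2'}\,{\rm rate}(a_1'a_2'\to a_1a_2).$$

**Theorem 2.** *Let $n$ be arbitrary and assume detailed balance.*

*(a) For $q=0$, the model is integrable if and only if the reaction generators of neighbouring bonds commute.*

*(b) For $p=q$, it is integrable if and only if its reactions are $a_1a_2\to\tau(a_1a_2)$, each at the hopping rate, where $\tau$ is an involution of the set of ordered pairs with $\tau_{12}\tau_{23}\tau_{12}=\tau_{23}\tau_{12}\tau_{23}$.*

Theorem 1 contains the 28 models of [3]. It also removes the ansatz of [8] for Hecke parameter $0<pq\le1/4$. Many of the individual models are familiar; what is new is that the lists are complete. Theorem 2(b) is a converse to the construction of [9]. For $n\ge3$ we do not classify reactions without detailed balance, or the case $0<q<p$. None of the proofs uses a computer.

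Section 2 derives the algebraic conditions for integrability. Sections 3 and 4 prove the two theorems, and section 5 gives the conditional probabilities for the models of Theorem 2(a).

## 2 The $n$-species reaction–diffusion process

### 2.1 The master equation

Let $L$ be the generator of the reactions of one pair, acting on functions:
$$(Lf)(a_1,a_2)=\sum {\rm rate}(a_1a_2\to a_1'a_2')\,[f(a_1',a_2')-f(a_1,a_2)].$$
A subscript $j$ on a two-particle operator means that it acts on particles $j$ and $j+1$. Let $P(x_1,\dots,x_N;t)$, with $x_1<\dots<x_N$, be the vector of probabilities indexed by the species. Suppressing unchanged arguments, it obeys
$$\partial_tP=\sum_j\,[\,pP(x_j-1)+qP(x_j+1)-P\,],\tag{1}$$
with the boundary condition
$$pP(x,x)+qP(x+1,x+1)={\bf b}_jP(x,x+1),\qquad {\bf b}=1+L^T,\tag{2}$$
in the coordinates $j,j+1$. Indeed, the left side of (2) consists of the unphysical terms of (1) for an adjacent pair. The $1$ in ${\bf b}$ cancels the loss terms of the two blocked hops, and $L^T$ supplies the reactions.

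### 2.2 The Bethe ansatz solution

The ansatz $\sum_\sigma{\bf A}_\sigma\prod_jz_{\sigma(j)}^{x_j}$ gives the two-particle S-matrix
$$S(z_1,z_2)=-(p+qz_1z_2-z_1{\bf b})^{-1}(p+qz_1z_2-z_2{\bf b}).$$
As in [3, 5], the model is called *integrable* if
$$S_1(z_2,z_3)S_2(z_1,z_3)S_1(z_1,z_2)=S_2(z_1,z_2)S_1(z_1,z_3)S_2(z_2,z_3).\tag{3}$$

Write $\kappa=pq$. Put $z_1=0$ in (3) and use
$$-S(z_2,z_3)=1-z_3{\bf b}/p+z_2{\bf b}\,(p+qz_3^2-z_3{\bf b})/p^2+O(z_2^2).$$
The terms linear in $z_2$ give $[{\bf b}_1{\bf b}_2,{\bf b}_1+{\bf b}_2]=\kappa({\bf b}_1-{\bf b}_2)$. This relation is unchanged when a constant is added to ${\bf b}$. Transposing it gives
$$\Delta:=[L_2L_1,\,L_1+L_2]+\kappa(L_1-L_2)=0.\tag{4}$$

For $q=0$, eq. (4) is also sufficient [4, 6]. It says that the matrices $K(z)=(1-z{\bf b}_1)(1-z{\bf b}_2)$ commute, while (3) reads $K(z_3)K(z_1)^{-1}K(z_2)=K(z_2)K(z_1)^{-1}K(z_3)$.

For $q>0$ we need three more facts.

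**(i)** We have $S(p/qz_1,p/qz_2)=S(z_2,z_1)$. Hence (3), and therefore (4), also holds with the bonds 1 and 2 interchanged. We call this the mirror relation.

**(ii)** If $L\ne0$, then $L$ has the eigenvalue $-1$. Otherwise ${\bf b}$ is invertible, and $S(z_1,z_2)$ is a scalar when $z_1z_2=-p/q$. Eq. (3) at $z_3=0$ then gives $U_1=U_2$ for $U=(p-z_1{\bf b})(p-z_2{\bf b})^{-1}$. So $U$ and ${\bf b}$ are scalars, and $L=0$.

**(iii)** The Hecke relations
$$L=\Pi-1,\qquad \Pi^2=\Pi,\qquad \Pi_1\Pi_2\Pi_1-\kappa\Pi_1=\Pi_2\Pi_1\Pi_2-\kappa\Pi_2\tag{5}$$
imply (3). This is the usual Baxterization [12]. Here $S(z_i,z_j)=-(1+f_{ij}{\bf b})$ with $f_{ij}=(z_i-z_j)/(p+qz_iz_j-z_i)$, and (3) follows from the identity
$$f_{12}+f_{23}+f_{12}f_{23}=f_{13}(1-\kappa f_{12}f_{23}).$$

## 3 The class of two-species models

### 3.1 Rates and positivity

Give the two species real values $s_-<s_+$, which we may shift and rescale freely. Let $u,v,w$ be the values of three consecutive particles. Every function of them is a unique polynomial of degree at most one in each variable. Thus $L$ is determined by
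$$h=Lu,\qquad g=Lv,\qquad k=L(uv).$$
We write $h=h_0+h_1u+h_2v+h_3uv$, and similarly for $g$ and $k$. A prime denotes the substitution $(u,v)\to(v,w)$.

Let $\bar u$ be the value other than $u$. Starting from the pair $(u,v)$, the first particle changes at total rate $r_1$, the second at total rate $r_2$, and both together at rate $r_{12}$, where
$$r_1=\frac h{\bar u-u},\qquad r_2=\frac g{\bar v-v},\qquad r_{12}=\frac{k-vh-ug}{(\bar u-u)(\bar v-v)}.\tag{6}$$
The three reactions of this pair have rates $r_1-r_{12}$, $r_2-r_{12}$ and $r_{12}$, so we need
$$0\le r_{12}\le\min(r_1,r_2).\tag{7}$$

We use three consequences of positivity.

**(P1)** $g(u,s_-)\ge0\ge g(u,s_+)$. In particular $g=0$ if $g$ does not depend on $v$. The same holds for $h$ and $u$. If $h=0$, then $k=ug$.

**(P2)** The matrix $e^{tL}$ is stochastic. So if $f=L\varphi\neq0$ and $Lf=cf$, then $c<0$.

**(P3)** Call $f$ harmonic if $Lf=0$. No reaction leaves the set on which a harmonic function is maximal, or the set on which it is minimal.

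Applying (4) to $w$ gives
$$\Delta w=[(g_0+g_1u)g_3-\kappa]\,g'+(g_2+g_3u)(g_1h'+g_3k')=0.\tag{8}$$
If $g_3\ne0$, we shift the values so that $g_1=0$. Then (8) and (P2) give
$$k=0,\qquad g_0g_3=\kappa,\qquad g_2<0,\tag{9}$$
and we find
$$\Delta v=(g_2+g_3u)(g_2h'-h_2g')+g_0h_3g'-g_3(h_0+h_2w)h-g_2(h_1+h_3w)g+\kappa(g-h').\tag{10}$$

One solution of $\Delta v=0$ is $h=-g$. All symmetric functions are then harmonic, so only the exchanges $AB\leftrightarrow BA$ occur. Hence $g(s_\pm,s_\pm)=0$. By (6) the two exchange rates are $g_3s_\pm$, with sum $-g_2$ and product $\kappa$. We call this the exchange solution.

### 3.2 Totally asymmetric hopping

Let $\kappa=0$. There are four cases, according to the form of $g$. Family numbers refer to the list at the end of this subsection.

**a) Case $g_3\ne0$.** By (9) we can rescale so that $g=-\lambda(1-u)v$ with $\lambda>0$. Then $e^{tL}v\to uv$ as $t\to\infty$, so all products of two values lie in $[s_-,s_+]$. This gives $-1\le s_-\le0<s_+\le1$. Eq. (10) becomes
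$$h_0[\lambda(1-u)-h]-h_2w\,(g+h)=0.$$

If $h_2\ne0$, we have the exchange solution, which is family 9.

If $h_0\neq0$, then $h=\lambda(1-u)$, and (P1) forces $s_+=1$. With $A=1$ and $B=s_-$, eq. (6) gives family 6.

Otherwise $h=u(h_1+h_3v)$. Then $Lh=h_1h$ and $\Delta(uw)=\lambda h_1(h_1+h_3)uvw$. By (P2), $h=-\mu u(1-v)$ with $\mu\ge0$.

Suppose $s_-<0$. The harmonic function $uv$ is then minimal exactly on the two mixed pairs, so $h+g$ vanishes on both. Adding these two equations gives $s_++s_-=2s_+s_-<0$. Hence $uv$ has a strict maximum at $(s_-,s_-)$, and this pair is absorbing. But $g\ne0$ there, a contradiction. So $s_-=0$, the pair $(s_+,s_+)$ is absorbing, and $s_+=1$. This is family 4.

**b) Case $g_3=0$, $g_1\ne0$.** By (P1), $g_2\ne0$, so (8) gives $h=0$. The first particle of a pair never changes. For any $f(u,v)$ we find
$$\Delta f=0,\qquad \Delta(fw)=g_1\,[v,L]\,Lf,$$
where $v$ acts by multiplication. The range of $L$ consists of the functions $\varphi(u)g$, and $[v,L]g=-g(u,s_-)g(u,s_+)$.

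So (4) holds exactly when, for each $u$, one of the two flips of $v$ has rate zero. The other flip then has rate $-g_2$. Since $g$ depends on $u$, we obtain families 10 and 11.

**c) Case $g=0$.** The second particle never changes. Let $\alpha_v$ and $\beta_v$ be the rates of $Av\to Bv$ and $Bv\to Av$, let $L^v$ be the corresponding $2\times2$ generator, and put $t_v=\alpha_v+\beta_v$. The matrix $E=L^A-L^B$ satisfies $EL^v=-t_vE$. For fixed $w$, in block form with respect to $v$,
$$\Delta=\begin{pmatrix}-\alpha_w\beta_w&\alpha_w(t_B-\alpha_w)\\ \beta_w(\beta_w-t_A)&\alpha_w\beta_w\end{pmatrix}\otimes E.$$
If $E=0$, we have family 1 with $\lambda=\omega=0$. If $E\ne0$, then either $\alpha_A=\beta_B=0$, which is family 5, or $\alpha_A=\beta_B>0$ and $\alpha_B=\beta_A=0$, which is family 12.

**d) Case $g_1=g_3=0$, $g\ne0$.** After a shift, $g=-\lambda v$ with $\lambda>0$ and $s_-\le0\le s_+$. We have $\Delta v=\lambda^2h_0$ and $\Delta(vw)=\lambda^2k_0$, so $h_0=k_0=0$.

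*Suppose $h_3\ne0$.* The coefficients of $uv$, $uvw$ and $uw$ in $\Delta u$, and that of $uvw$ in $\Delta(uw)$, give
$$k_1=0,\qquad k_3=-h_2,\qquad h_3k_2=h_2(\lambda+k_3-h_1)=(h_1-k_3)(k_3+\lambda).$$
Hence $h_1=0$. By (P1), $h_3v\le0$ for both values of $v$, so we may take $A=0$ and $B=1$. Then, for some $\gamma>0$,
$$h=(\delta-\gamma u)v,\qquad k=(k_2-\delta u)v,\qquad \gamma k_2=\delta(\delta-\lambda).$$
The condition $r_{12}\le r_2$ at $AB$ reads $k_2\ge\delta-\lambda$. The condition $r_{12}\le r_1$ at $BB$ reads $k_2\le\delta-\lambda$. So $\delta=\lambda$ or $\delta=\gamma$, which are families 7 and 8.

*Suppose $h_3=0$.* Then
$$\Delta(uw)=h_2\,[(h_1-\lambda-k_3)k'-k_1h'+\lambda h_1vw].\tag{11}$$
The coefficients of $u$, $vw$, $w$ and $uw$ in $\Delta(uvw)$ give
$$\begin{gathered}k_1^2k_3=0,\qquad k_1h_2(k_3+\lambda)=0,\qquad k_2[h_2(k_1+k_2)+k_2k_3]=0,\\ (k_3+\lambda)[k_2(k_3-h_1)-k_1(k_3+\lambda)]=0.\end{gathered}\tag{12}$$

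If $k_1\ne0$, these give $k_3=h_2=0$, $h_1\ne0$ and $k=c(h+g)$ with $c\neq0$. So $(u-c)(v-c)$ is harmonic, and the pair reaction has at least two closed classes. In each class the stationary means of $u$ and $v$ vanish. View the four pairs as the corners of a square. Two disjoint sets of corners have intersecting convex hulls only if they are the two diagonals. Thus $s_-=-s_+$ and $\{AA,BB\}$ is a closed class. A harmonic function is constant on it, which forces $c=0$, a contradiction.

If $k_1=0$ and $k_2\ne0$, then $h_2=-k_3$. We get $h_1=0$, from (11) if $h_2\neq0$ and from (12) if $h_2=0$. By (P1), $h=0$ and $k=-\lambda uv$, again a contradiction.

So $k_1=k_2=0$, and we can write
$$h=-\mu u+\eta v,\qquad g=-\lambda v,\qquad k=(\omega-\lambda-\mu)uv.$$
Eq. (11) becomes $\eta(\omega-\lambda)(\omega-\mu)=0$. Taking $A=-\rho$ and $B=\bar\rho=1-\rho$ gives families 1–3.

Conversely, in cases b) and c) we computed all of $\Delta$. In cases a) and d), substituting the final $h,g,k$ gives $\Delta=0$ on all eight monomials. So all the following models are integrable, and there are no others.

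**Families 1–3.** Here $0\le\rho\le1$, and the rates are any that satisfy (7) and have the form

| pair | $r_1$ | $r_2$ | $r_{12}$ |
|---|---|---|---|
| $AA$ | $(\mu-\eta)\rho$ | $\lambda\rho$ | $(\omega-\eta)\rho^2$ |
| $AB$ | $\mu\rho+\eta\bar\rho$ | $\lambda\bar\rho$ | $(\omega\rho+\eta\bar\rho)\bar\rho$ |
| $BA$ | $\mu\bar\rho+\eta\rho$ | $\lambda\rho$ | $(\omega\bar\rho+\eta\rho)\rho$ |
| $BB$ | $(\mu-\eta)\bar\rho$ | $\lambda\bar\rho$ | $(\omega-\eta)\bar\rho^2$ |

with $\eta=0$ (family 1), $\omega=\lambda$ (family 2) or $\omega=\mu$ (family 3). Each family has four parameters. They contain the models numbered 1, 7, 14 and 17–19 in [3] at $\rho\in\{0,1\}$, and 20–28 at $\rho=1/2$.

**Families 4–12.** The rates are in brackets, and $\lambda,\mu\ge0$ are arbitrary.

| family | reactions | models of [3] |
|---|---|---|
| 4 | $AB\to BB\ (\mu)$, $BA\to BB\ (\lambda)$ | 3, 4, 5 |
| 5 | $AB\to BB\ (\mu)$, $BA\to AA\ (\lambda)$ | 11 |
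| 6 | $BA\to AB\ (\lambda+\mu)$, $BB\to AB\ (\lambda)$, $BB\to AA\ (\mu)$ | 6, 8 |
| 7 | $AB\to BA\ (\lambda+\mu)$, $BB\to BA\ (\lambda)$, $BB\to AA\ (\mu)$ | 9, 12 |
| 8 | $AB\to BA\ (\lambda)$, $BB\to BA\ (\lambda)$, $AB\to BB\ (\mu)$ | 16 |
| 9 | $AB\to BA\ (\lambda)$ | 2 |
| 10 | $AB\to AA\ (\lambda)$, $BA\to BB\ (\lambda)$ | 13 |
| 11 | $AA\to AB\ (\lambda)$, $BB\to BA\ (\lambda)$ | 10 |
| 12 | $AA\to BA\ (\lambda)$, $BB\to AB\ (\lambda)$ | 15 |

### 3.3 Hopping in both directions

Let $\kappa>0$ and $L\ne0$. By (i), our conditions are invariant under left–right reflection of the reactions, and so is the list below. We may therefore assume that $g_3\ne0$ or $g_3=h_3=0$.

**a) Case $g_3\ne0$.** The coefficients of $uvw$, $uw$, $uv$ and $u$ in (10) give
$$h_2(g_3+h_3)=0,\qquad h_1h_2=0,\qquad h_0h_3=\kappa,\qquad h_0(g_2-h_1)=g_0h_2.$$
If $h_2\ne0$, then $h=-g$. By (ii), $g_2=-1$, so the exchange rates are $p$ and $q$. This is family I.

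If $h_2=0$, then $h_1=g_2$, and (ii) again gives $g_2=-1$. The constant term of (10) gives
$$(h_0-g_0)\,[h_0g_0-\kappa(h_0+g_0)^2]=0,$$
so $h_0/g_0\in\{1,p/q,q/p\}$. After rescaling,
$$h=\alpha-u+(1-\alpha)uv,\qquad g=\beta-v+(1-\beta)uv,\qquad k=0,\tag{13}$$
where either $\{\alpha,\beta\}=\{p,q\}$ or $\alpha=\beta=q<p$.

Now apply (P3) to $uv$. If $s_+s_-<0$, then $h+g=0$ on the mixed pairs. If $|s_+|\ne|s_-|$, the pair $(s,s)$ with the larger $|s|$ is absorbing. If $s_+s_->0$, both such pairs are absorbing.

Let $\{\alpha,\beta\}=\{p,q\}$. Then $h+g=(1-u)(1-v)$ vanishes on some pair, so one value is 1. Taking $A=1$ and $B=-\theta$ gives family II, and (7) means $0\le\theta\le1$.

Let $\alpha=\beta=q<p$. At $(s,s)$ we have $h=g=(1-s)(q-ps)$, so this pair can be absorbing only for $s\in\{1,q/p\}$. There are three possibilities.

- If $s_+s_->0$, the values are $1$ and $q/p$. This is family III.
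- If $s_+s_-=0$, the non-zero value is $1$, since $q/p$ would give $r_{12}=p>q=r_1$ at $(q/p,0)$. This is family IV.
- If $s_+s_-<0$, then $2q-s_+-s_-+2ps_+s_-=0$. If either value were $1$ or $q/p$, this equation would make the two values equal. So no pair $(s,s)$ is absorbing, and $s_\pm=\pm\sqrt{q/p}$. This is family V.

**b) Case $g_3=h_3=0$.** Eq. (8) and its mirror read $g_1g_2h=\kappa g$ and $h_1h_2g=\kappa h$. So $h$ and $g$ are non-zero and proportional, with $g_1\neq0$ and $h_1g_2=\kappa$. The harmonic function $g_1u-h_1v$ has strict extrema at two opposite corners, which are therefore absorbing. Take $s_\pm=\pm1$, so that these corners are given by $uv=\epsilon$ for a sign $\epsilon$. Then
$$h=-\alpha(u-\epsilon v),\qquad g=-\beta(v-\epsilon u),\qquad \alpha\beta=\kappa,\qquad k_3=e_++e_--c,$$
where $c=\alpha+\beta$, and $e_\pm$ are the values of $r_{12}$ at the other two corners.

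Adding (4) to its mirror gives $[L_1^2+L_2^2,\,L_1+L_2]=0$. Consider the span of $uv,uw,vw$ modulo polynomials of lower degree. On it,
$$L_1^2+L_2^2+c(L_1+L_2)=k_3(k_3+c)\,{\rm diag}(1,0,1),$$
while $L_1+L_2$ connects $uw$ to $uv$. Hence $k_3(k_3+c)=0$. By (7), either $e_\pm=0$ or $e_\pm=\alpha=\beta$. In both cases the only non-zero eigenvalue of $L$ is $-c$, so $c=1$ by (ii). We obtain families VI–VIII, and family I at $p=q$.

The complete list follows. Here $(\alpha,\beta)$ is $(p,q)$ or $(q,p)$, and $0\le\theta\le1$.

| family | reactions |
|---|---|
| I | $AB\to BA\ (p)$; $BA\to AB\ (q)$ |
| II | $BA\to AB\ (\alpha)$; $AB\to BA\ (\beta)$; $BB\to AA\ (\theta)$; $BB\to AB\ (\alpha-\alpha\theta)$; $BB\to BA\ (\beta-\beta\theta)$ |
| III | $AB,BA\to BB\ (p)$; $AB,BA\to AA\ (q)$ |
| IV | $AB\leftrightarrow BA\ (q)$; $BB\to AB,BA\ (q)$; $AB,BA\to BB\ (p-q)$ |
| V | $AB\leftrightarrow BA\ (\frac12)$; $BB\to AA\ (\frac12+\sqrt{pq})$; $AA\to BB\ (\frac12-\sqrt{pq})$ |
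| VI | $AB\to BB$, $BA\to AA\ (\alpha)$; $AB\to AA$, $BA\to BB\ (\beta)$ |
| VII | $AA\to BA$, $BB\to AB\ (\alpha)$; $AA\to AB$, $BB\to BA\ (\beta)$ |
| VIII | $AA\leftrightarrow BB\ (\frac12)$, only for $p=q$ |

For each family, substitution on the eight monomials shows that $\Pi=1+L$ satisfies (5). So all of them are integrable, which proves Theorem 1. By (iii), this is also the full list of non-trivial two-state Markov solutions of (5) with $0<\kappa\le1/4$.

## 4 The class of $n$-species models with detailed balance

Some hypothesis is needed for general $n$, because at $q=0$ positivity alone does not simplify (4). To see this, put any real solution of (4) in dimension $n-1$ on $W\otimes W$, where $W$ is the space of functions of sum zero. Extend it by $c$ on $1\otimes1$ and by zero on $1\otimes W$ and $W\otimes1$, and subtract $c$. The result solves (4), and all its rates are positive for large $c$.

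From now on we assume detailed balance. Let $V$ be the space of real functions of one species. Inner products and expectations ${\bf E}$ refer to products of $\nu$. Then $L$ is self-adjoint and $L\le0$.

Put $H=L_1+L_2$ and $Z=L_1-L_2$. Since $4L_2L_1=H^2-Z^2+[H,Z]$, the skew and symmetric parts of (4) are
$$[Z^2,H]=0,\qquad [H,[H,Z]]=4\kappa Z.\tag{14}$$

### 4.1 Totally asymmetric hopping

The matrix $H$ is diagonalizable. So for $\kappa=0$, eq. (14) gives $[H,Z]=0$, that is, $[L_1,L_2]=0$. The converse is clear from (4). This proves Theorem 2(a).

The commuting solutions are described by the decomposition of Bravyi and Vyalyi [13]. Write $L=\sum X_i\otimes Y_i$ with both families linearly independent. Then $[L_1,L_2]=0$ means that the $X_i$ and the $Y_i$ generate two commuting $*$-algebras. Over $\mathbb C$ this is equivalent to
$$V=\bigoplus_iV_i'\otimes V_i'',\qquad L=\bigoplus_{i,j}1\otimes L^{ij}\otimes1,$$
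with $L^{ij}$ Hermitian on $V_i''\otimes V_j'$.

### 4.2 Symmetric hopping

Let $p=q=1/2$. If $\tau$ is as in Theorem 2(b), then $\Pi=(1+\tau)/2$ satisfies (5), and the model is integrable.

Conversely, assume (3). Let $\Pi$ be the orthogonal projection on $\ker L$. It averages a function over each communicating class of pairs, so *a product of functions fixed by $\Pi$ is fixed by $\Pi$*.

Put $z_j=1+j\varepsilon$ and let $\varepsilon\to0$. Each S-matrix in (3) tends to the transpose of $R=2\Pi-1$. Hence
$$R^2=1,\qquad R_1R_2R_1=R_2R_1R_2.$$
The $R_j$ therefore define an orthogonal action of the permutation group on functions of $(a_1,a_2,\dots)$. The braid relation also implies:

$(*)$ A function that is even under one of $R_j,R_{j+1}$ and odd under the other is zero.

We first show that $L=\Pi-1$. We then compare an upper and a lower bound on a fourth moment, and deduce that $R$ is a permutation matrix.

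**a) The rates are determined by $\Pi$.** By (14), $Z=Z_++Z_+^*$, where $Z_+$ raises the eigenvalues of $H$ by one and $Z_+^2=0$. Diagonalize $H$ and $Z_+^*Z_+$ together. This splits $V^{\otimes3}$ into invariant lines on which $L_1=L_2$, and invariant planes on which
$$L_{1,2}={\rm const}+\frac12\begin{pmatrix}1/2&\pm\zeta\\ \pm\zeta&-1/2\end{pmatrix},\qquad\zeta>0.$$
On such a plane $L_1$ and $L_2$ have the same eigenvalues, with gap $\delta=\sqrt{1/4+\zeta^2}$. Their top eigenvectors have overlap $1/(2\delta)$.

If the top eigenvalue is zero, then $R_1$ and $R_2$ are reflections in two distinct lines. The braid relation makes the overlap $1/2$, so $\delta=1$. Thus on every block $\Pi_2=0$ or $L_1(L_1+1)=0$.

Let $\varphi$ be in the range of $L(L+1)$. We have shown that $\Pi_2(\varphi\otimes1)=0$. So each $f=\varphi(a,\cdot)$ satisfies $\Pi(f\otimes1)=0$. Applying $(*)$ to $f\otimes1\otimes1$ gives $f=0$. Hence $L(L+1)=0$, and
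$$L=\Pi-1=(R-1)/2.\tag{15}$$

**b) An upper bound.** For $f\in V$ define $G_1[f]=f(a_1)$ and $G_{m+1}[f]=R_mG_m[f]$. Any permutation taking 1 to $m$ takes $G_1$ to $G_m$.

The mean $(G_1+\dots+G_m)/m$ is the projection of $G_1$ on the functions fixed by $\Pi_1,\dots,\Pi_{m-1}$. This projection is an average over communicating classes, so the mean is bounded by $\max|f|$. Taking differences gives
$$|G_m|\le(2m-1)\max|f|.$$

Define operators $T_a$ on $V$ by $R(f\otimes1)(a,\cdot)=T_af$, and put $W_m=T_{a_m}\cdots T_{a_1}$. Then $G_{m+1}=(W_mf)(a_{m+1})$. Therefore
$$\|W_m\|=O(m)\ \text{ uniformly in }a_1,\dots,a_m,\qquad \sum_a\nu_aT_a^*T_a=1,\tag{16}$$
the second relation because $R$ is orthogonal. We claim that
$$\sup_m{\bf E}\|W_m\|^4<\infty.\tag{17}$$

Let $V_0$ be the sum of the minimal non-zero subspaces invariant under all $T_a$. All products of the $T_a$ are uniformly bounded on $V_0$, by a standard argument on joint spectral radii [14], which we recall. On a minimal subspace, irreducibility and compactness give $c>0$ with the following property. For any operators $X,Y$, some product $T$ of fewer than $n$ of the $T_a$ satisfies $\|XTY\|\ge c\|X\|\|Y\|$. If one product had norm above $2/c$, joining copies of it would give exponential growth, contrary to (16).

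Let $Q$ be the orthogonal projection on $V_0^\perp$, so that $QT_a=QT_aQ$. Put ${\cal E}(Y)=\sum_a\nu_aT_a^*YT_a$. Then ${\cal E}(Q)\le Q$, so ${\cal E}^m(Q)$ decreases to a fixed point $Q_\infty\ge0$ that vanishes on $V_0$.

The matrix $\|Q_\infty\|-Q_\infty$ is also a non-negative fixed point of ${\cal E}$, so its kernel is invariant under all $T_a$. This kernel is non-zero, and hence contains a non-zero vector of $V_0$. It follows that $Q_\infty=0$.

Thus ${\cal E}^{m_0}(Q)\le Q/2$ for some $m_0$, and ${\bf E}\|QW_m\|^2$ decays exponentially. By (16), so does ${\bf E}\|QW_m\|^4$. Finally, telescoping gives
$$W_m=W_m(1-Q)+QW_m+\sum_{j=1}^mT_{a_m}\cdots T_{a_{j+1}}(1-Q)\,T_{a_j}\,QW_{j-1}.$$
So $\|W_m\|\le C(1+\sum_{j=0}^m\|QW_j\|)$, and Minkowski's inequality proves (17). In particular, the functions
$$D_m=G_m[f]^2-G_m[f^2]$$
have norms bounded in $m$.

**c) A lower bound.** Since products of fixed functions are fixed, $D_m$ is even under $R_j$ for $j\ne m-1,m$. Under $R_m$, the function $G_{m+1}+G_m$ is even and $G_{m+1}-G_m$ is odd. So $\Pi_m$ annihilates their product, and
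$$\Pi_m(D_{m+1}-D_m)=0.\tag{18}$$
As $D_1=0$, the function $D_2$ is odd under $R_1$ and even under $R_3,R_4,\dots$.

Let $d_{ij}$ be the image of $D_2$ under a permutation taking $1$ to $i$ and $2$ to $j$. It is well defined, and $d_{ji}=-d_{ij}$. We claim that
$$D_m=\sum_{j<m}d_{jm}.\tag{19}$$
This holds for $m=2$. Suppose it holds for $m$. Then $D_{m+1}-\sum_{j\le m}d_{j,m+1}$ is even under $R_{m-1}$, and by (18) it is odd under $R_m$. It vanishes by $(*)$, which proves (19).

Since the action is orthogonal, (19) gives
$$\|D_m\|^2=(m-1)\|D_2\|^2+(m-1)(m-2)\langle d_{13},d_{23}\rangle.$$
By b), this polynomial in $m$ is bounded. Hence $D_2=0$, that is,
$$[R(f\otimes1)]^2=R(f^2\otimes1)\qquad\text{for all }f\in V.\tag{20}$$

**d) The communicating classes.** Let $f=1_a$ be the indicator of a species. Consider a class in which the first particle is $a$ with conditional probability $\pi>0$. On its pairs that begin with $a$, we have $G_2=2\pi-1$. By (20), $\pi\in\{\frac12,1\}$. Reflecting the chain gives the same statement for the second particle.

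All the inner products $\langle G_i,G_j\rangle$ with $i\ne j$ are equal, and $\|G_1+\dots+G_m\|\ge m\nu_a$. Letting $m\to\infty$ gives $\langle G_1,G_2\rangle\ge\nu_a^2>0$. So $\pi=1$ must occur: there is a class $C_a$ all of whose pairs begin with $a$.

Suppose a class contained $a'a$ and $a''a$ with $a'\ne a''$. The non-zero function
$$(1_{a'}/\nu_{a'}-1_{a''}/\nu_{a''})\otimes1_{C_a}$$
would be odd under $R_1$ and even under $R_2$, contrary to $(*)$.

So the pairs of a class have distinct second particles, and each pair has conditional probability $\frac12$ or $1$. A class is therefore a single pair, or two pairs of equal weight. Thus $R$ is the permutation matrix of an involution $\tau$, which obeys the braid relation. Together with (15), this proves Theorem 2(b).

The conclusion fails for $0<q<p$, where families IV and V obey detailed balance.

## 5 The $N$-particle conditional probabilities

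For the models of Theorem 2(a), all the ${\bf b}_j$ commute, and the determinant method of [2, 15] applies. Put $B_i(z)=\prod_{l<i}(1-z{\bf b}_l)$ and
$$F_{ij}(x;t)=\oint\frac{dz}{2\pi {\rm i}}\,z^{x-1}e^{t(1/z-1)}B_i(z)^{-1}B_j(z),$$
where the contour is a small circle around zero. As a matrix in the final and initial species, the conditional probability is
$$P({\bf x};t\,|\,{\bf y};0)=\det\,[F_{ij}(x_i-y_j;t)]_{i,j=1}^N.\tag{21}$$

Each row obeys the free equation, so (1) holds. The relation $F_{i+1,j}(x)-{\bf b}_iF_{i+1,j}(x+1)=F_{ij}(x)$ turns (2) into a determinant with two equal rows.

At $t=0$, $F_{ij}(x)$ vanishes for $x>0$, and when $j\ge i$ it also vanishes for $x<i-j$. In a non-zero term of (21), the first row therefore requires $x_1\ge y_1$. The entry $(i,1)$ of the first column requires $x_i\le y_1$, so $i=1$ and $x_1=y_1$. Repeating this argument gives the initial value $\delta_{{\bf x},{\bf y}}$.

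Finally, the first row vanishes for $x_1<y_1$ at all times. In the region $x_1\ge y_1$ each configuration has finitely many predecessors, so the solution of the master equation is unique. This proves (21).
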